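# On the Finite Basis Problem for the Mixed Identities of a Finite Group

Claude

*Autonomous unpublished manuscript*

## Abstract

A mixed identity of a group $G$ is a law in which elements of $G$ may occur as constants. We show that the Oates–Powell theorem does not extend to mixed identities: the rotation group of the 24-cell, a solvable group of order 576, has no finite basis for them. We then determine the largest formation of finite groups whose members all have finitely based mixed identities. It is described by a condition on centralizers of chief factors. The same condition characterizes the finite groups which, with all their elements named, generate a hereditarily finitely based variety. Every finite metanilpotent group satisfies it, so the Fitting length 3 of our example is the least possible.

## 1 Introduction

This article studies what happens to the axiomatizability of a finite group when each of its elements receives a name. The laws of the resulting structure are called *mixed identities*, or *$G$-identities*. They describe when two polynomial expressions define the same function on the group. Their systematic study goes back to Anashin [2, 3], and they reappear in algebraic geometry over groups [1].

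Without constants, the laws of every finite group have a finite basis, by the theorem of Oates and Powell [13]. Bryant [5] showed that this can fail when one element is named. His result does not decide the case of mixed identities, since further constants bring further identities, and these might imply all the troublesome ones. Anashin [3] obtained finite bases of mixed identities for finite nilpotent and metabelian groups. As far as we know, it has remained open *whether every finite group has a finite basis of mixed identities*.

We answer this question in the negative, and we identify the obstruction. Call a finite group *shallow* if, whenever one of its quotients has a unique minimal normal subgroup $M$ and $M$ is an abelian $p$-group, the centralizer $C$ of $M$ is such that $C/O_p(C)$ has no composition factor of order $p$. We prove that *every shallow group has a finite basis of mixed identities*. We also prove that *if $G$ is not shallow, then some quotient of a subdirect square of $G$ has no such basis*. Neither result assumes solvability. Together they show that the variety generated by $G$ with constants is hereditarily finitely based exactly when $G$ is shallow. We do not decide which of the non-shallow groups are themselves finitely based.

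**Structure and contents of the article.** Section 2 collects facts about groups without constants. Section 3 introduces varieties with constants and shallow groups, and then compares our results with earlier ones. Section 4 constructs the groups without a finite basis; the example of order 576 is Corollary 4.5. Section 5 proves the finite basis theorem and the characterization, Theorem 5.6. Section 6 lists some remaining problems. An averaging lemma needed in Section 5 is proved in Appendix A.

**Notation.** We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. The letters $p,q$ denote primes. For a finite group $X$, the largest normal $p$-subgroup is $O_p(X)$, and $O^p(X)$ is the smallest normal subgroup whose quotient is a $p$-group. A finite group is *monolithic* if it has a unique minimal normal subgroup, its *monolith*. A *formation* is a class of finite groups closed under quotients and finite subdirect products. Throughout, $G$ is a finite group, $b=|G|$, and $\operatorname{var}(G)$ is the variety of groups generated by $G$.

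## 2 Preliminaries without constants

Besides elementary group theory, we use three classical results.

- (Oates and Powell [13].) The variety $\operatorname{var}(G)$ is finitely based.
- (Gaschütz; see [8, III.3.5].) Let $N\le X$ be normal subgroups of a finite group $S$, with $N$ contained in the Frattini subgroup of $S$. If $X/N$ is nilpotent, then so is $X$.
- (Magnus; see [10, Chapter 5].) Send each generator $x$ of a free group to $1+\xi_x$ in the ring of integral power series in noncommuting variables $\xi_x$. If the image of $w$ is $1$ plus terms of degree at least $k$, then $w$ lies in the $k$-th term of the lower central series.

Recall that $\operatorname{var}(G)$ is locally finite, and that each of its finite members is a quotient of a subgroup of a finite power of $G$. The next lemma is standard (cf. [12, Chapter 5]).

**Lemma 2.1.** *Let $K\in\operatorname{var}(G)$ be finite.*

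1. *Every chief factor of $K$ has order at most $b$, and its centralizer has index at most $b$.*
2. *Every $p$-subgroup of $K$ has nilpotency class at most $b$.*
3. *$K$ has a normal series of length at most $b$ whose factors are direct products of simple groups of order at most $b$.*

*Proof.* Write $K=S/N$ with $S\le G^I$ and $I$ finite, and let $S_i$ be the projections of $S$.

1): By the Jordan–Hölder theorem, each chief factor of $S$ is $S$-isomorphic to a chief factor of some $S_i$.

2): A $p$-subgroup of $K$ is the image of a $p$-subgroup of $S$, which embeds in a product of $p$-subgroups of $G$.

3): Take chief series $(S_{i,j})_{j\le b}$ of the $S_i$, allowing repetitions, and consider the series $S\cap\prod_iS_{i,j}$. Each of its factors embeds in $\prod_iS_{i,j}/S_{i,j+1}$, and each projection is trivial or onto. The factor is therefore a subdirect product of simple groups of order at most $b$, hence a direct product of such groups. Now take images in $K$. ∎

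## 3 Introducing the variety of a finite group with constants

**Definition 3.1.** A *$G$-group* is a group $K$ together with a homomorphism $G\to K$. We regard it as an algebra in the language of groups expanded by a constant for each element of $G$. Terms of this language are *words with coefficients in $G$*. A $G$-subgroup is *$n$-generated* if it is generated by the image of $G$ and at most $n$ further elements.

The identity map makes $G$ a $G$-group. Its identities are the *mixed identities* of $G$, and the variety it generates is denoted by $\mathcal V_G$. ⊣

Some authors require $G\to K$ to be injective. This does not affect the existence of a finite basis of mixed identities, because a mixed identity of $G$ holds in $K$ if and only if it holds in $K\times G$.

### 3.1 A local criterion

The following is a form of Birkhoff's criterion [4].

**Lemma 3.2.** *Let $\mathcal W$ be a subvariety of $\mathcal V_G$.*

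1. *Suppose that for every $n$ there is a $G$-group outside $\mathcal W$ whose $n$-generated $G$-subgroups all lie in $\mathcal W$. Then $\mathcal W$ has no basis in finitely many variables.*
2. *Suppose that, for some $n$, a $G$-group in $\operatorname{var}(G)$ lies in $\mathcal W$ whenever all its $n$-generated $G$-subgroups do. Then $\mathcal W$ is finitely based. For each $n$, only finitely many $\mathcal W$ have this property.*

*Proof.* 1): The $G$-group given for $n$ satisfies all $n$-variable identities of $\mathcal W$.

2): The $G$-groups in $\operatorname{var}(G)$ form a variety $\mathcal U$, defined by a finite basis for $\operatorname{var}(G)$ and the multiplication table of $G$. The hypothesis says that $\mathcal W$ is defined within $\mathcal U$ by its $n$-variable identities. These correspond to a subset of the free algebra of $\mathcal U$ on $n$ generators, which is finite. ∎

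### 3.2 Shallow groups

Finite groups without a composition factor of order $p$ are closed under quotients, normal subgroups and extensions, and hence under finite subdirect products. So every finite group $X$ has a smallest normal subgroup $R_p(X)$ whose quotient is of this kind. It is characteristic, and for $N\trianglelefteq X$ we have
$$R_p(X/N)=R_p(X)N/N,\qquad R_p(N)\le R_p(X),\qquad R_p(R_p(X))=R_p(X). \tag{3.1}$$
In particular, every simple quotient of $R_p(X)$ has order $p$.

**Definition 3.3.** A finite group $X$ is *$p$-shallow* if $R_p(X)$ is a $p$-group, that is, if $X/O_p(X)$ has no composition factor of order $p$. A finite group is *shallow* if, for every monolithic quotient $H$ whose monolith $M$ is abelian, say of exponent $p$, the centralizer $C_H(M)$ is $p$-shallow. ⊣

By (3.1), the $p$-shallow groups form a formation.

**Example 3.4.** A solvable group of $p$-length at most 1 for every $p$ is shallow, because $H/O_p(H)$ then has order prime to $p$ in Definition 3.3. This covers all finite metanilpotent groups. Quasisimple groups and symmetric groups are also shallow. The group $\mathrm{GL}_2(3)$ is not: its monolith is central of order 2, and its quotient by $O_2$ is $S_3$. ⊣

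The next proof is the minimal representation argument familiar from the theory of critical groups [12, Chapter 5].

**Proposition 3.5.** *Shallow groups form a formation. In particular, if $G$ is shallow, then so is every finite member of $\mathcal V_G$.*

*Proof.* Closure under quotients is clear. Let $K$ be a monolithic quotient of a subdirect product of shallow groups, with abelian monolith $M$ of exponent $p$. Write $K=S/N$, where $S$ is such a subdirect product of least possible order.

Choose an irredundant family $N_1,\dots,N_k$ of normal subgroups of $S$ with trivial intersection, such that each $S/N_i$ is shallow and monolithic. Let $N_i^*/N_i$ be the monolith. By irredundancy,
$$M_i=N_i^*\cap\bigcap_{j\ne i}N_j$$
is a minimal normal subgroup of $S$ that is $S$-isomorphic to $N_i^*/N_i$. The group $S/M_i$ is again a subdirect product of shallow groups, so $M_i\not\le N$ by minimality. Hence $M_i$ maps isomorphically onto $M$.

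Thus $D=C_S(M)$ is the centralizer of every $N_i^*/N_i$, and each $D/N_i$ is $p$-shallow. It follows that $D$ is $p$-shallow, and so is $D/N=C_K(M)$.

Finally, a finite member of $\mathcal V_G$ is a quotient of a $G$-subgroup of a finite power of $G$. Such a subgroup contains the diagonal and is therefore subdirect. ∎

### 3.3 Previous related works

The closest negative result is Bryant's finite pointed group without a finite basis [5]. It concerns a language with a single constant. In Section 4 the countermodels must respect a constant for every element.

On the positive side, Anashin [3] proved that the mixed identities of a nilpotent or metabelian group, with coefficients in a finitely generated subgroup, are finitely based. Quick [14] proved that every variety of nilpotent-by-(abelian of finite exponent) pointed groups is finitely based. Both results also apply to infinite groups. The finite groups they cover are metanilpotent, hence shallow.

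McKenzie [11] proved that a finite algebra of finite type is finitely based if it generates a residually small congruence modular variety. This applies to $\mathcal V_G$ only when the centralizers in Definition 3.3 are abelian [6]. An abelian centralizer of a monolith is a $p$-group, so these groups are shallow too.

## 4 Failure of the finite basis property when $G$ is not shallow

The idea is to build a group in which one function of $m$ variables can be computed in two independent ways. We then show that the equality of the two computations cannot be deduced from identities in few variables.

### 4.1 The construction

**Definition 4.1.** A *configuration* in a finite group $H$ consists of normal subgroups $M\le A<E$, elements $v\in A$ and $z\in M\setminus\{1\}$, and words $W_m(x_1,\dots,x_m,y)$, for $m\ge1$, with coefficients in $H$, such that:

- (C1) $M$ and $E/A$ are elementary abelian $p$-groups for the same $p$, and $E$ centralizes $M$;
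- (C2) $W_m(\bar h,1)=1$ for all $\bar h\in H^m$;
- (C3) $W_m(\bar h,v)\in\{1,z\}$, and this value depends only on the cosets $h_iA$;
- (C4) for $\bar h\in E^m$, we have $W_m(\bar h,v)=z$ if and only if $\bar h\in A^m$.

With a configuration we associate the groups
$$\widetilde\Gamma=\{(h,h')\in H\times H:hA=h'A\},\qquad \nabla=\{(c,c^{-1}):c\in M\},\qquad \Gamma=\widetilde\Gamma/\nabla .$$
The subgroup $\nabla$ is normal because $A$ centralizes $M$. ⊣

**Theorem 4.2.** *Let $H$ have a configuration.*

1. *The mixed identities of $\Gamma$ have no basis in finitely many variables. The same holds for $\Gamma\times B$, for every finite group $B$.*
2. *If $H$ is a quotient of $G$, then $\mathcal V_G$ has infinitely many subvarieties, and one of them is not finitely based.*

*Proof.* Read each coefficient $h$ of $W_m$ as $(h,h)\nabla\in\Gamma$, and consider the equation
$$W_m(\bar x,(v,1)\nabla)=W_m(\bar x,(1,v)\nabla). \tag{$I_m$}$$
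Evaluate both sides in $\widetilde\Gamma$ at elements $(h_i,h_i')$. By (C2) and (C3), the results are $(c,1)$ and $(1,c)$ for the same $c\in M$. These agree modulo $\nabla$, so $(I_m)$ is a mixed identity of $\Gamma$.

Let $V=\mathbb F_p^m$. Let $L\le H^V$ consist of the functions $f$ for which there are $h\in H$ and a homomorphism $\lambda_f:V\to E/A$ with
$$f(u)A=hA\cdot\lambda_f(u)\qquad(u\in V).$$
This is a subgroup because $E/A$ is abelian and normal in $H/A$. It contains $M^V$ and the constant functions.

The values of any $f\in L$ lie in a single coset of $E$, so they all induce the same automorphism of $M$. Consequently
$$M_0=\Big\{f\in M^V:\prod_{u\in V}f(u)=1\Big\}$$
is normal in $L$. Put $K_m=L/M_0$.

The constant functions make $K_m$ an $H$-group, and $K_m\in\mathcal V_H$. Since $p$ divides $|V|$, the constant functions with values in $M$ belong to $M_0$. Hence $K_m$ is also a $\Gamma$-group, with $(h,h')\nabla$ interpreted as the class of the constant function $h$. Its $H$-subgroups and its $\Gamma$-subgroups coincide. By (C2), in each of them $(I_k)$ says just that $W_k(\bar x,v)=1$.

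**Claim 4.3.** *The identity $(I_m)$ fails in $K_m$.*

*Proof of Claim.* Take $t\in E\setminus A$ and put $f_i(u)=t^{u_i}$, where $u_i\in\{0,\dots,p-1\}$ is the $i$-th coordinate of $u$. Then $f_i\in L$. By (C3) and (C4), the function $W_m(f_1,\dots,f_m,v)$ takes the value $z$ at $u=0$ and the value $1$ elsewhere. So it is not in $M_0$. Q.E.D. (Claim)

**Claim 4.4.** *If $p^m>|E/A|^n$, then every $n$-generated $\Gamma$-subgroup of $K_m$ lies in $\mathcal V_\Gamma$.*

*Proof of Claim.* Let $f_1,\dots,f_n\in L$ represent the generators. There is a nonzero $u_0\in V$ in the kernel of every $\lambda_{f_i}$. Consider the subgroup
$$S=\{(f,f')\in\widetilde\Gamma^{\,V}: f\in L,\ f'(u+u_0)=f'(u)\text{ for all }u\in V\}.$$
It contains the constant functions. It also contains $(f_i,f_i')$, where $f_i'(u)$ is the representative of $f_i(u)A$ in a fixed transversal of $A$.

The homomorphism $\rho:S\to K_m$ given by $(f,f')\mapsto fM_0$ respects the constants, and its image contains all the $f_iM_0$. An element of $S\cap\nabla^V$ has the form $(f,f^{-1})$, where $f\in M^V$ is invariant under translation by $u_0$. All orbits of this translation have size $p$, so $f\in M_0$. Therefore $\rho$ factors through the image of $S$ in $\Gamma^V$, and $\rho(S)\in\mathcal V_\Gamma$. Q.E.D. (Claim)

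1): For $\Gamma$, combine the claims with Lemma 3.2(1). For $\Gamma\times B$, view $\Gamma$-groups as $(\Gamma\times B)$-groups through the projection, so that $\mathcal V_\Gamma\subseteq\mathcal V_{\Gamma\times B}$. With coefficients taken in $\Gamma\times1$, the identity $(I_m)$ holds in $\Gamma\times B$, because both sides reduce to the same word in the second coordinate. The same argument applies.

2): Lift the coefficients to $G$, and regard each $K_m$ as a member of $\mathcal V_G$. Let $\mathcal W_k$ be defined within $\mathcal V_G$ by the identities $W_j(\bar x,v)=1$ for $j\le k$. By the claims, $K_m\notin\mathcal W_m$, while $K_m\in\mathcal W_k$ whenever $p^m>|E/A|^k$. So the descending chain $(\mathcal W_k)$ does not stabilize. Its intersection is not finitely based, by the claims and Lemma 3.2(1). ∎

**Corollary 4.5.** *There is a group of order $576$ and Fitting length $3$ whose mixed identities have no finite basis.*

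*Proof.* Let $H$ be the binary octahedral group of 48 unit quaternions. It has the normal series
$$M=\{\pm1\}<Q_8<A<H,$$
where $A$ is the binary tetrahedral group and $H/Q_8\cong S_3$. Put $E=H$, $v=\mathbf i\in Q_8$ and $z=-1$. Choose $s\in A$ of order 3 and $t\in H\setminus A$.

Modulo $Q_8$, the commutator $[s,th]$ equals $s$ if $h\in A$, and equals $1$ otherwise. On $Q_8/M$, the map $y\mapsto[y,s]$ is bijective, and $Q_8$ acts trivially. Hence
$$[\mathbf i,[s,th_1],\dots,[s,th_m]]$$
lies in $M$ if some $h_i\notin A$. Otherwise it lies in a nontrivial coset of $M$ in $Q_8$ that depends only on $m$. Choose $j_m\in Q_8$ not commuting with the elements of this coset. The words
$$W_m(\bar x,y)=[y,[s,tx_1],\dots,[s,tx_m],j_m]$$
then give a configuration, and Theorem 4.2 applies.

The group $\Gamma$ has order $48\cdot24/2=576$. It has a normal series with factors of orders $32$, $9$ and $2$, and it maps onto $S_4$. So its Fitting length is 3. ∎

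This $\Gamma$ acts faithfully on the quaternions by $x\mapsto h^{-1}xh'$. It is the rotation group of the 24-cell with vertex set $A$.

### 4.2 Existence of configurations

In general, the words $W_m$ come from the following lemma. Its proof uses the technique of minimal sets of Hobby and McKenzie [7].

**Lemma 4.6.** *Let $Y/Y_0$ be a chief factor of a finite group $H$, with centralizer $C_0$. There are $v\in Y\setminus Y_0$ and a word $d(x,y)$ with coefficients in $H$ such that, for all $h\in H$,*
$$d(h,1)=1,\qquad d(h,v)=\begin{cases}v&\text{if }h\in C_0,\\ 1&\text{otherwise.}\end{cases}$$

*Proof.* Let $\mathcal P$ be the set of maps $f:H\to H$ that are defined by words with coefficients in $H$ and satisfy $f(1)=1$. These maps preserve congruence modulo every normal subgroup. Write $f^\omega$ for the $|H|!$-fold iterate of $f$, which is idempotent. Say that $f$ *collapses* if $f(Y)\subseteq Y_0$.

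Among the idempotent maps in $\mathcal P$ that do not collapse, choose $e$ with minimal image $U$. The identity map shows that such maps exist. Choose $v\in e(Y)\setminus Y_0$. Then $v\in U\cap Y$ and $e(v)=v$.

**Claim 4.7.** *If $f\in\mathcal P$ and $f(H)\subseteq U$, then $f^\omega$ is either the identity on $U$ or constantly $1$.*

*Proof of Claim.* If $f^\omega$ does not collapse, then its image is $U$ by minimality, so it is the identity on $U$.

Suppose that $f^\omega$ collapses, and put $k(y)=e\big(y\,f^\omega(y)^{-1}\big)$. Then $k\in\mathcal P$, $k(H)\subseteq U$ and $k(v)\equiv v\pmod{Y_0}$. So $k^\omega$ does not collapse, and by the first case $k$ is injective on $U$. But $k$ sends every element of $f^\omega(H)\subseteq U$ to $1$. As $1\in f^\omega(H)$, we obtain $f^\omega(H)=\{1\}$. Q.E.D. (Claim)

Fix $t\in H\setminus C_0$. The conjugates of $v$ generate $Y$ modulo $Y_0$, so $[v^a,t]\notin Y_0$ for some $a\in H$. Since $Y/Y_0$ is a chief factor, there is a product $r(y)$ of conjugates of $y$ such that $r([v^a,t])\equiv v\pmod{Y_0}$. Put
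$$f_t(x,y)=e\big(y\,r([y^a,x])^{-1}\big),$$
and let $d_t(x,y)$ be its $|H|!$-fold iterate in the variable $y$.

By the claim, $d_t(h,1)=1$ and $d_t(h,v)\in\{1,v\}$ for every $h$. If $h\in C_0$, then $f_t(h,v)\equiv v\pmod{Y_0}$, and so $d_t(h,v)=v$. On the other hand $f_t(t,v)\in Y_0$, and so $d_t(t,v)=1$.

Let $d$ be the composite, in the variable $y$, of all the $d_t$ with $t\notin C_0$. If $C_0=H$, take $d=y$. ∎

**Proposition 4.8.** *Let $H$ be monolithic with abelian monolith $M$ of exponent $p$. If $C_H(M)$ is not $p$-shallow, then $H$ has a configuration.*

*Proof.* The normal subgroup $E=R_p(C_H(M))$ of $H$ is not a $p$-group. It is not nilpotent either, since otherwise a Sylow subgroup for another prime would be a nontrivial normal subgroup of $H$ not containing $M$. Hence some chief factor $Y/Y_0$ of $H$ with $Y\le E$ is not centralized by $E$. Let $C_0$, $v$ and $d$ be as in Lemma 4.6.

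We check that $Y(E\cap C_0)\ne E$. If $Y/Y_0$ is abelian, this holds because $Y\le C_0$. Otherwise $Y(E\cap C_0)/(E\cap C_0)\cong Y/Y_0$ is a product of nonabelian simple groups, whereas all simple quotients of $E$ have order $p$.

We can therefore choose a chief factor $E/A$ of $H$ with $Y(E\cap C_0)\le A$. It is an elementary abelian $p$-group. We have $v\in A$ and hence $M\le A$, so (C1) holds. For $D=AC_0$, Dedekind's law gives $E\cap D=A$.

Let $T$ be a transversal of $C_0$ in $D$, and put $d'(x,y)=\prod_{t\in T}d(t^{-1}x,y)$. Then $d'(h,1)=1$, and $d'(h,v)$ is $v$ for $h\in D$ and $1$ otherwise. Choose $z\in M\setminus\{1\}$. The normal closure of $v$ contains $M$, so $r(v)=z$ for some product $r(y)$ of conjugates of $y$. Define
$$W_m(\bar x,y)=r\big(d'(x_1,d'(x_2,\dots,d'(x_m,y)\dots))\big).$$
Then $W_m(\bar h,1)=1$, and $W_m(\bar h,v)$ is $z$ for $\bar h\in D^m$ and $1$ otherwise. This gives (C2), (C3) and (C4). ∎

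**Example 4.9.** There are also examples of odd order. Let $Q$ be the nonabelian group of order 21, let $X$ be a faithful finite $\mathbb F_3Q$-module, and let $P$ be the Heisenberg group on $X\oplus X^*\oplus\mathbb F_3$. The group $H=P\rtimes Q$ is monolithic with central monolith $Z(P)$, and $H/O_3(H)\cong Q$. So $H$ has a configuration, and the associated $\Gamma$ has odd order. ⊣

## 5 Finite bases when $G$ is shallow

We verify the hypothesis of Lemma 3.2(2). First we show that the condition on the centralizer of a monolith can be read off from small subgroups. Then we show that, under this condition, the failure of an identity is visible in a small subgroup.

### 5.1 Recognizing the centralizer of the monolith

Put $n_0=b^2+(b^2)!$.

**Lemma 5.1.** *Let $K\in\operatorname{var}(G)$ be a finite monolithic $G$-group with abelian monolith $M$ of exponent $p$. If $K/M$ and all $n_0$-generated $G$-subgroups of $K$ are shallow, then $C=C_K(M)$ is $p$-shallow.*

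*Proof.* Suppose that $E=R_p(C)$ is not a $p$-group. Then $O^p(E)$ is a normal subgroup of $K$ properly containing $M$. Choose a chief factor $A/M$ of $K$ with $A\le O^p(E)$. By Lemma 2.1, $|A|\le b^2$. Hence $A$ and a transversal of $C_K(A)$ generate an $n_0$-generated $G$-subgroup $S$.

Since $K=S\,C_K(A)$, a subgroup of $A$ is normal in $S$ if and only if it is normal in $K$. Let $B\trianglelefteq S$ be maximal subject to $M\not\le B$. Then $B\cap A=1$, so $B$ centralizes $A$. The group $S/B$ is monolithic, with monolith $MB/B\cong M$ and centralizer $(S\cap C)/B$. This centralizer is $p$-shallow, and so is its quotient
$$(S\cap C)/C_S(A)\cong C/C_K(A).$$

By (3.1), the image of $E$ in $K/C_K(A)$ is therefore a normal $p$-subgroup. As $A\le E$, the group $A/Z(A)$ is a $p$-group. So $A$ is nilpotent, and it is a $p$-group because $K$ is monolithic. A normal $p$-subgroup acts trivially on an irreducible module in characteristic $p$. Thus $E$ centralizes $A/M$.

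Now let $B_1\trianglelefteq K$ be maximal subject to $B_1\cap A=M$. Then $K/B_1$ is a monolithic quotient of $K/M$, with monolith $AB_1/B_1\cong A/M$. The centralizer $C_1$ of this monolith is $p$-shallow, and it contains the image $\bar E$ of $E$ as a normal subgroup. By (3.1),
$$\bar E=R_p(\bar E)\le R_p(C_1),$$
so $\bar E$ is a $p$-group. Hence $A\le O^p(E)\le B_1$, a contradiction. ∎

### 5.2 Testing words on small subgroups

The first reduction is a classical commutator argument (cf. [12, Chapter 3]).

**Lemma 5.2.** *Let $P$ be a normal nilpotent subgroup of class at most $c$ in a group $K$, and let $w$ be a word with coefficients in $K$. If $w(\bar y)=1$ for all $\bar y\in P^m$ with at most $c$ nonidentity entries, then $w(P^m)=\{1\}$.*

*Proof.* Take a counterexample $\bar y$ with the least number $k>c$ of nonidentity entries. Setting the other variables equal to $1$, we may assume $m=k$. Then $w$ vanishes on every tuple in $P^k$ having an entry $1$.

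Since $w(1,\dots,1)=1$, we can write $w$ as a word without coefficients in the conjugates $x_i^a$, with $a\in K$. Treat these conjugates as free generators, and let $\sigma_i$ be the endomorphism killing all those with index $i$. Put
$$w_0=w,\qquad w_i=w_{i-1}\,\sigma_i(w_{i-1})^{-1}.$$
By induction, $w_i$ defines the same function on $P^k$ as $w$, and $\sigma_j(w_i)=1$ for $j\le i$.

Thus every nonconstant monomial in the Magnus expansion of $w_k$ involves all $k$ indices. So $w_k$ lies in the $k$-th term of the lower central series, and it vanishes on $P^k$. This is a contradiction. ∎

The second reduction deals with subgroups of order prime to $p$. Call a tuple over a group $Q$ *small* if its entries lie in a subgroup of $Q$ generated by at most $2b$ elements.

**Lemma 5.3.** *Let $K\in\operatorname{var}(G)$ be finite, let $M$ be an abelian normal $p$-subgroup, and let $Q$ be a $q$-subgroup with $q\ne p$. Let $w$ be a word with coefficients in $K$ such that $w(Q^m)\subseteq M$. If $w$ vanishes on all small tuples over $Q$, then $w(Q^m)=\{1\}$.*

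*Proof.* Write $K=S/N$, with $S\le G^I$ of least order and $I=\{1,\dots,k\}$. Let $\pi_1,\dots,\pi_k$ be the projections. By minimality, $N$ lies in the Frattini subgroup of $S$. So the preimage of $M$ is nilpotent, by Gaschütz's theorem. Let $P$ be its Sylow $p$-subgroup.

Choose a $q$-subgroup $\hat Q\le S$ mapping onto $Q$, and lift the coefficients of $w$ to $S$. Raising the lifted word to the power given by the $p'$-part of $|S|$, we obtain a word $u_0$ that maps $\hat Q^m$ into $P$. Moreover, $u_0(\bar y)\in N$ if and only if $w$ vanishes at the image of $\bar y$.

Apply Lemma A.1 to the free group $F$ of rank $m$ in $\operatorname{var}(\hat Q)$, which is a finite $q$-group, and to its tuple of free generators. The resulting small tuples over $F$ are tuples of words. They define maps $\varphi_j:\hat Q^m\to\hat Q^m$ whose values are small tuples. The lemma also gives integers $a_j$, and we have
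$$f(\bar y)=\sum_j a_j\,f(\varphi_j(\bar y))\qquad(\bar y\in\hat Q^m) \tag{5.1}$$
for every $f:\hat Q^m\to\mathbb F_p$ that factors through some $\pi_i(\hat Q)^m$. To see this, compose $f$ with the homomorphism $F\to\hat Q$ sending the generators to $\bar y$. The composite factors through a quotient of $F$ of order at most $b$.

Refine the series $P\cap\ker\pi_1\cap\dots\cap\ker\pi_i$, for $0\le i\le k$, to a chief series $P=P_0>\dots>P_\ell=1$ of $P$. For each $l<\ell$, the factor $P_l/P_{l+1}$ has order $p$, and $P_l\cap\ker\pi_i\le P_{l+1}$ for some $i$.

**Claim 5.4.** *If a word $u$ with coefficients in $S$ maps $\hat Q^m$ into $P_l$ and maps small tuples into $N$, then it maps $\hat Q^m$ into $N$.*

*Proof of Claim.* We use downward induction on $l$. The case $l=\ell$ is trivial. Let $l<\ell$, and choose $i$ as above. The coset $u(\bar y)P_{l+1}$ is determined by $\pi_i(u(\bar y))$, and hence by $\pi_i(\bar y)$. By (5.1), the word
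$$u'=u\cdot\prod_j(u\circ\varphi_j)^{-a_j}$$
maps $\hat Q^m$ into $P_{l+1}$. All values of each $u\circ\varphi_j$ lie in $N$, so $u'\equiv u\pmod N$ on $\hat Q^m$. The induction hypothesis applies to $u'$ and gives the result for $u$. Q.E.D. (Claim)

Applying the claim to $u_0$ with $l=0$ finishes the proof. ∎

Put $n_1=2b^4+2b$.

**Proposition 5.5.** *Let $K\in\operatorname{var}(G)$ be finite, and let $M$ be an abelian minimal normal subgroup of exponent $p$ such that $C=C_K(M)$ is $p$-shallow. Let $w$ be a word with coefficients in $K$ whose values all lie in $M$. If $w$ is not identically $1$, then $w(\bar x)\ne1$ for some tuple whose entries lie in a subgroup generated by at most $n_1$ elements.*

*Proof.* Let $P=O_p(C)$, which is normal in $K$. Consider the series of $C/P$ given by Lemma 2.1(3). None of the simple groups occurring in it has order $p$, so each has a prime divisor $q\ne p$.

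Such a simple group is generated by its Sylow $q$-subgroups. It is therefore a product of at most $b$ of them, since a product that is not yet the whole group can be enlarged by one more factor. Grouping the simple direct factors according to the chosen $q$, we write each factor of the series as a product of at most $b^2$ subgroups of prime power order coprime to $p$. Lifting these subgroups to $C$, we obtain
$$K=T\,Q_1\cdots Q_s\,P,\qquad s\le b^3 .$$
Here $T$ is a transversal of $C$, so $|T|\le b$, and each $Q_j$ is a $q_j$-group with $q_j\ne p$.

Take $\bar x$ with $w(\bar x)\ne1$, and write $x_i=t_i\,y_{i1}\cdots y_{is}\,y_i$ according to this factorization. Fix $j$, and regard all factors other than $y_{1j},\dots,y_{mj}$ as coefficients. By Lemma 5.3, we can replace $(y_{1j},\dots,y_{mj})$ by a small tuple over $Q_j$ while keeping the value of $w$ different from $1$. Do this successively for $j=1,\dots,s$.

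By Lemmas 2.1(2) and 5.2, we can then replace $(y_1,\dots,y_m)$ by a tuple over $P$ with at most $b$ nonidentity entries. The resulting $x_i$ lie in a subgroup generated by at most $b+2bs+b\le n_1$ elements. ∎

### 5.3 The characterization

**Theorem 5.6.** *For a finite group $G$, the following statements are equivalent.*

1. *$G$ is shallow.*
2. *Every subvariety of $\mathcal V_G$ is finitely based.*
3. *$\mathcal V_G$ has finitely many subvarieties.*
4. *Every quotient of a finite subdirect power of $G$ has a finite basis of mixed identities.*

*In particular, every shallow group has a finite basis of mixed identities.*

*Proof.* $1\Rightarrow2,3$): Let $n=\max(n_0,n_1)$, and let $\mathcal W$ be a subvariety of $\mathcal V_G$. We check the hypothesis of Lemma 3.2(2) for this $n$.

Suppose that $K\in\operatorname{var}(G)$ is a $G$-group outside $\mathcal W$ whose $n$-generated $G$-subgroups lie in $\mathcal W$. By local finiteness we may take $K$ finite, and then of least order. The hypothesis on subgroups passes to quotients, so all proper quotients of $K$ lie in $\mathcal W$. Hence $K$ is monolithic. Let $M$ be its monolith.

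If $M$ is nonabelian, then $C_K(M)=1$, and Lemma 2.1(1) gives $|K|\le b\le n$. Then $K$ is $n$-generated, a contradiction.

So $M$ is abelian, say of exponent $p$. The group $K/M$ and the $n$-generated $G$-subgroups of $K$ are finite members of $\mathcal V_G$, so they are shallow by Proposition 3.5. By Lemma 5.1, $C_K(M)$ is $p$-shallow. Let $w=1$ be an identity of $\mathcal W$ that fails in $K$. It holds in $K/M$, so all values of $w$ lie in $M$. By Proposition 5.5, it fails in an $n$-generated $G$-subgroup. This is again a contradiction.

$1\Rightarrow4$): These quotients are shallow by Proposition 3.5. Apply the implication $1\Rightarrow2$ to each of them.

$2,3,4\Rightarrow1$): If $G$ is not shallow, then some quotient $H$ of $G$ has a configuration, by Proposition 4.8. Statements 2 and 3 fail by Theorem 4.2(2). The preimage of $\widetilde\Gamma$ in $G\times G$ is a subdirect square of $G$ that maps onto $\Gamma$. So statement 4 fails by Theorem 4.2(1). ∎

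**Corollary 5.7.**

1. *The shallow groups form the largest formation all of whose members have finitely based mixed identities.*
2. *The least Fitting length of a finite solvable group without a finite basis of mixed identities is $3$.*
3. *Every finite group is a direct factor of a finite group without a finite basis of mixed identities.*

*Proof.* The first statement follows from Proposition 3.5 and Theorem 5.6. The second follows from Example 3.4, Theorem 5.6 and Corollary 4.5. The third follows from Theorem 4.2(1), applied to the group of Corollary 4.5. ∎

## 6 Concluding Remarks

Theorem 5.6 characterizes the finite basis property for whole formations, and the hereditary finite basis property for individual groups. Both can be decided from the multiplication table. When $G$ is not shallow, however, the group without a finite basis is obtained by gluing two copies of a quotient of $G$, and our argument need not apply to $G$ itself. This leaves the following questions.

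**Problem 1.** Which non-shallow groups have a finite basis of mixed identities? Does $\mathrm{GL}_2(3)$ have one?

**Problem 2.** Is it decidable whether a given finite group has a finite basis of mixed identities?

**Problem 3.** Is 576 the least order of a group without such a basis?

## A An averaging lemma

The next lemma says that, as far as quotients of bounded order can tell, every tuple is a linear combination of small tuples. For elementary abelian groups it is closely related to Kovács's theorem [9] that, in cross characteristic, the span of the matrices of rank at most $r$ in the algebra of a full matrix semigroup over a finite field has an identity element.

**Lemma A.1.** *Let $Q$ be a finite group of order prime to $p$, and let $\bar x\in Q^m$. There are small tuples $\bar y_j\in Q^m$ and integers $a_j$ such that*
$$f(\bar x)=\sum_j a_jf(\bar y_j)$$
*for every $f:Q^m\to\mathbb F_p$ that factors through $(Q/N)^m$ for some normal subgroup $N$ of index at most $b$.*

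*Proof.* Let $\mathcal L$ be the set of normal subgroups of index at most $b$. In the group algebra $\mathbb F_p[Q^m]$, let $J$ be the intersection of the kernels of the maps to $\mathbb F_p[(Q/N)^m]$, for $N\in\mathcal L$. We must show that $\bar x$ is congruent modulo the ideal $J$ to a linear combination of small tuples.

For a subgroup $R\le Q$, put $e_R=|R|^{-m}\sum_{\bar y\in R^m}\bar y$. Its image in $\mathbb F_p[(Q/N)^m]$ is $e_{RN/N}$. Hence
$$\prod_{N\in\mathcal L}(1-e_N)\in J .$$
For normal subgroups we have $e_Ne_{N'}=e_{NN'}$, and $\mathcal L$ is closed under products. Expanding, we see that $\bar x$ is congruent to a linear combination of the elements $\bar xe_N$, with $N\in\mathcal L$.

Fix $N\in\mathcal L$. Then $\bar xe_N=\bar x'e_N$, where the entries of $\bar x'$ lie in a transversal of $N$, which has at most $b$ elements. It therefore suffices to show that $e_N$ is congruent to a linear combination of elements $e_R$, where $R$ ranges over the subgroups of $N$ generated by at most $b$ elements. Let $\mathcal S$ be the set of subgroups of index at most $b$ in $N$. Write $\mathbf 1[\,\cdot\,]$ for the indicator of a condition.

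**Claim A.2.** *There are $c_R\in\mathbb F_p$ such that $\sum_{R\le U}c_R=\mathbf 1[U=N]$ for every $U\in\mathcal S$.*

*Proof of Claim.* We show that the vectors $\mathbf v_R=(\mathbf 1[R\le U])_{U\in\mathcal S}$ span $\mathbb F_p^{\mathcal S}$. Let $U_0\in\mathcal S$, and let $T_1,\dots,T_k$ be its other cosets in $N$, so that $k<b$. Consider
$$\sum_{g_1,\dots,g_k\in N}\ \prod_{i=1}^k\big(\mathbf 1[g_i\in U_0]-\mathbf 1[g_i\in T_i]\big)\ \mathbf v_{\langle g_1,\dots,g_k\rangle}.$$
Its coordinate at $U$ is $\prod_i(|U\cap U_0|-|U\cap T_i|)$. If $U\le U_0$, this equals $|U|^k$, which is nonzero in $\mathbb F_p$. Otherwise $U$ meets some $T_i$ in a coset of $U\cap U_0$, and the product is $0$. As $U_0$ varies, these vectors form a triangular system with nonzero diagonal. Q.E.D. (Claim)

Let $N'\in\mathcal L$. Every subgroup $U$ with $N\cap N'\le U\le N$ belongs to $\mathcal S$. For such $U$, let $c(U)$ be the sum of the $c_R$ with $R(N\cap N')=U$. By the claim and induction on $|U|$, we have $c(U)=0$ for $U\ne N$, and $c(N)=1$.

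The image of $e_R$ in $\mathbb F_p[(Q/N')^m]$ depends only on $R(N\cap N')$. So $\sum_Rc_Re_R$ and $e_N$ have the same image there. This holds for every $N'\in\mathcal L$, and hence they are congruent modulo $J$. ∎
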